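\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\w}{\mathsf w}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}

\title[A turnpike criterion for displacement monotone games]{A Necessary and Sufficient Condition for the Exponential Turnpike Property of Displacement Monotone $N$-Player Games}
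\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which displacement monotone $N$-player games with nondegenerate additive noise have the open-loop turnpike property. No strong convexity in the state is assumed. The decoupling fields of the Pontryagin systems have a long-time limit independent of the terminal cost if and only if an associated static game has a nonempty bounded set of Nash equilibria. In that case the fields, the equilibrium states, their laws and the centered costs all converge exponentially fast. The fields converge exponentially in the global linear-growth norm if and only if the gradient map of the static game grows linearly. Otherwise no rate better than $1/T$ is possible in that norm. Cohen and Zitridis obtained exponential convergence for jointly strongly convex Lagrangians, $C_L\le D^2L^i\le K_L$, with exponent $C_L/(1+K_L^2)$. We show that the optimal exponent in their class is $\sqrt{C_L/K_L}$.
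\end{abstract}

\maketitle

\section{Introduction}

This paper concerns open-loop Nash equilibria of $N$-player stochastic differential games over a long horizon $T$. Within the displacement monotone class, we characterize the games whose equilibria forget the terminal cost as $T\to\infty$, and we prove that they do so at an exponential rate.

\subsection{Overview}
Player $i\in\{1,\dots,N\}$ chooses the drift $\alpha^i$ of a state $X^i\in\R^d$ subject to additive noise, and minimizes
\begin{equation}\label{cost}
J^i_T(\alpha)=\E\Big[\int_0^T\big(L^i(X^i_t,\alpha^i_t)+F^i(X_t)\big)dt+G^i(X_T)\Big].
\end{equation}
The equilibrium is generated by a decoupling field $v(\tau,x)$, where $\tau$ is the remaining time. Cohen and Zitridis \cite[Theorem 3.2]{CZ} proved that
\begin{equation}\label{czest}
|v(\tau,x)-v_\infty(x)|\le C(1+|x|)e^{-c\tau},\qquad c=\frac{C_L}{1+K_L^2},
\end{equation}
when the maps $(D_{x^i}F^i)_i$ and $(D_{x^i}G^i)_i$ are monotone and $C_L\le D^2_{(x,a)}L^i\le K_L$.

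The lower bound in the variable $x$ makes every cost strongly convex in the player's own state, at every point. It is not needed for well-posedness. It excludes costs of linear growth, costs that are flat on a target region, and bilinear zero-sum interactions with no further state cost. It cannot simply be dropped, since for $L^i=|a|^2/2$ and $F^i=0$ a linear terminal cost is never forgotten. We identify the exact condition that replaces it.

\subsection{Background and related work}
The closest work is \cite{CZ}. It follows the approach of Cirant and M\'esz\'aros \cite{CM}, who prove exponential stabilization for strongly displacement monotone mean field games and point out that plain displacement monotonicity does not suffice. Redaelli \cite{Red} treats closed-loop linear-quadratic Nash systems, also under strong monotonicity.

Monotonicity that is strict only in the control is a standard finite-horizon hypothesis; see \cite{JT,CJR}. Tangpi and Zhang \cite{TZ} use it for ergodic games and their large-population limit. They assume that the uncontrolled dynamics are strictly dissipative, which is not the case here.

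Without convexity, exponential turnpike estimates have been obtained through coupling by reflection, for one player in \cite{Con} and for mean field games with small interactions in \cite{CCDE}. These works use a drift that is confining at large distances. For one player, large-time convergence on the whole space can also be studied through the Hamilton--Jacobi equation \cite{BQR}. The Pontryagin system of a game has in general neither a potential nor a comparison principle. The role of a static problem is classical in deterministic optimal control; see \cite{TrZ}.

\subsection{Description of the main results}
In the \emph{static game}, player $i$ chooses a point $x^i\in\R^d$ and pays $L^i(x^i,0)+F^i(x)$. Its Nash equilibria are the zeros of the monotone map
\[
f_0(x)=\big(D_xL^i(x^i,0)+D_{x^i}F^i(x)\big)_{i=1}^N.
\]

Our first result is that the turnpike property holds if and only if the zero set of $f_0$ is nonempty and bounded, and that it then holds at an exponential rate, locally uniformly in $x$ (Theorem \ref{thm:main}). The static equilibrium need not be unique, and $f_0$ need not be strictly monotone anywhere.

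Our second result is that an estimate of the form \eqref{czest} holds for all terminal costs, with some $c>0$, if and only if $\liminf_{|x|\to\infty}|f_0(x)|/|x|>0$ (Theorem \ref{thm:global}).

Our third result is that, under the hypotheses of \cite{CZ},
\[
|v(\tau,x)-v_\infty(x)|\le C\big(e^{-\omega\tau}+|x|e^{-2\omega\tau}\big),\qquad \omega=\sqrt{C_L/K_L},
\]
and that both exponents are optimal (Theorem \ref{thm:rate}). The exponent $\omega$ is at least twice the one in \eqref{czest}.

Finally, the condition of Theorem \ref{thm:main} alone gives exponential estimates for the states, controls, laws and costs (Theorem \ref{thm:long}).

The constants in Theorems \ref{thm:main}, \ref{thm:global} and \ref{thm:long} rely on a compactness argument. They are not explicit and may depend on $N$. We do not claim that the weight $e^{|x|^{2/3}}$ in Theorem \ref{thm:main} is optimal, and we do not revisit the average-cost game of \cite{CZ}.

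\subsection{Proof techniques}
As in \cite{HP,PW,CM,CZ}, we pair the difference of two states with the difference of the two adjoint processes. Under strong monotonicity, the dissipation of this pairing dominates the pairing itself. This fails here, and we replace it by three ingredients.

The first is a Lyapunov function built from the decoupling field and $2Nd$ equilibria of perturbed static games. It satisfies a scalar differential inequality, so the maximum principle bounds the field uniformly in time. When $f_0$ grows linearly we use a cross term, as in hypocoercivity \cite{Vil}.

The second is a rigidity statement: noise makes the field strongly monotone on bounded sets. A degenerate direction at one point would spread to the whole space, which the static condition forbids. This resembles the constant rank theorems that originate in \cite{CF}.

The third is a duality formula for the dependence on the terminal cost, in terms of the transposed linearized system. (A transposed flow also appears in the linear-quadratic analysis of \cite{Red}.) This system contracts while the state visits a bounded set. Combining a Lyapunov function with a local contraction follows the pattern of Harris' theorem \cite{HMS}.

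\subsection{Organization of the paper}
Section \ref{sec:model} sets up the model, and Section \ref{sec:results} contains the assumptions and the theorems. Section \ref{sec:finite} collects finite-horizon facts. Section \ref{sec:turnpike} proves the convergence of the fields, and Section \ref{sec:long} treats states and costs. Section \ref{sec:sharp} proves necessity and the optimal rate. Appendix \ref{app} contains a lemma on monotone maps.

\section{Model formulation and notation}\label{sec:model}

\subsection{Setup of the problem}
Let $n=Nd$. Let $W$ be a finite-dimensional standard Brownian motion with augmented filtration $(\mathcal F_t)$, and let $\Sigma$ be a constant matrix with $n$ rows. The joint state is
\[
X_t=x+\int_0^t\alpha_s\,ds+\sqrt2\,\Sigma W_t\in\R^n.
\]
Controls are progressively measurable and square integrable on $[0,T]\times\Omega$. A profile $\alpha$ is an open-loop Nash equilibrium if each $\alpha^i$ minimizes \eqref{cost} when the other control processes are held fixed.

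For $(x,a)\in\R^n\times\R^n$ define
\[
f(x,a)=\big(D_xL^i(x^i,a^i)+D_{x^i}F^i(x)\big)_{i=1}^N,\qquad
\ell(x,a)=\big(D_aL^i(x^i,a^i)\big)_{i=1}^N,\qquad \cA=(f,\ell),
\]
so that $f_0=f(\cdot,0)$. Put $DG=(D_{x^i}G^i)_{i=1}^N$. The Pontryagin system on $[s,T]$ with terminal field $B:\R^n\to\R^n$ is
\begin{equation}\label{P}
\begin{cases}
dX_t=\alpha_t\,dt+\sqrt2\,\Sigma\,dW_t, & X_s=\zeta,\\
dY_t=-f(X_t,\alpha_t)\,dt+dM_t, & Y_T=B(X_T),\\
Y_t=-\ell(X_t,\alpha_t),
\end{cases}
\end{equation}
where $\alpha$ is a control and $M$ is a square-integrable martingale. The game corresponds to $B=DG$.

Under the assumptions below, $\ell$ is Lipschitz and strongly monotone in $a$. The last line of \eqref{P} therefore reads $\alpha_t=\hat a(X_t,Y_t)$ for a Lipschitz map $\hat a$. In terms of the Hamiltonians of \cite{CZ}, $\hat a^i(x,p)=-D_pH^i(x^i,p^i)$.

Let $v^B(\tau,x)$ be the value of $Y_0$ when $[s,T]=[0,\tau]$ and $\zeta=x$, and write $v^G=v^{DG}$. The field $v_T(t,x)$ of \cite{CZ} is $v^G(T-t,x)$. The associated system of PDEs is
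\begin{equation}\label{PDE}
\partial_\tau v=\tr(\Gamma D^2v)+Dv\,b+f(x,b),\qquad b=\hat a(x,v),\qquad \Gamma=\Sigma\Sigma^\top,
\end{equation}
where the trace acts on each component. A time-independent solution $w$ is called \emph{stationary}. It induces the diffusion
\begin{equation}\label{induced}
dX_t=\hat a(X_t,w(X_t))\,dt+\sqrt2\,\Sigma\,dW_t.
\end{equation}

\subsection{Notation}
We write $\jb x=(1+|x|^2)^{1/2}$ and $\|w\|_*=\sup_x|w(x)|/(1+|x|)$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, the law of $\zeta$ is $\mathcal L(\zeta)$, and $W_2$ is the quadratic Wasserstein distance on $\mathcal P_2(\R^n)$. The symbol $\Delta$ always denotes a difference. For $z=(x,a)$ we put $z_a=a$. We use the index set $I=\{\pm1,\dots,\pm n\}$, with $e_1,\dots,e_n$ the standard basis and $e_{-j}=-e_j$.

For $k>0$, let $\cB_k$ be the convex set of monotone $C^1$ maps $B:\R^n\to\R^n$ with $|B(0)|\le k$ and $\Lip B\le k$. Unless indicated otherwise, the constants $C,c>0$ depend only on $L^i,F^i,\Sigma$ and on $k$ or $G$. They may change from line to line.

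\section{Assumptions and main results}\label{sec:results}

\subsection{Assumptions}
The following three conditions are in force throughout.

\smallskip\noindent
\textbf{(A1).} The functions $L^i$ and $F^i$ are $C^2$, with bounded second derivatives.

\smallskip\noindent
\textbf{(A2).} There is $C_L>0$ such that, for all $z=(x,a)$ and $z'=(x',a')$,
\[
(\cA(z)-\cA(z'))\cdot(z-z')\ge C_L|a-a'|^2.
\]

\noindent
\textbf{(A3).} The matrix $\Gamma$ is positive definite.

\smallskip
Correlations between the noises of the players are allowed. We set $K_0=\Lip\cA$. A terminal cost $G=(G^i)_i$ is \emph{admissible} if it is $C^2$ with bounded second derivatives and $DG$ is monotone. The theorems involve two conditions on the static game.

\smallskip\noindent
\textbf{(S).} The set $f_0^{-1}(0)$ of static Nash equilibria is nonempty and bounded.

\smallskip\noindent
\textbf{(S+).} $\liminf_{|x|\to\infty}|f_0(x)|/|x|>0$.

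\subsubsection{Examples}
(1) The assumptions of \cite{CZ} imply (A1)--(A3). They make $f_0$ strongly monotone, so (S+) holds.

(2) Let $N=2$, $L^i=|a|^2/2$, $F^1=x^1\cdot x^2+\phi^1(x^1)$ and $F^2=-x^1\cdot x^2+\phi^2(x^2)$, where the $\phi^i\in C^2$ are convex with bounded first and second derivatives. Then (S+) holds. For $\phi^i=0$, the product $\Delta f_0\cdot\Delta x$ vanishes identically.

(3) Let $L^i=|a|^2/2$ and $F^i=\phi(x^i)+\sum_{j\ne i}\psi(x^i-x^j)$, where $\phi,\psi\in C^2$ are convex with bounded second derivatives, $\psi$ is even, and $\phi\to\infty$ at infinity. Then $f_0$ is the gradient of a coercive convex function, so (S) holds. If $\phi$ is Lipschitz, (S+) fails along $x^1=\dots=x^N$.

\subsection{Main results}
We denote by $(X^T,\alpha^T,Y^T)$ the equilibrium of the game on $[0,T]$ started from $x$. It exists and is unique by Proposition \ref{prop:wp}.

\subsubsection{Turnpike estimates}

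\begin{theorem}[Turnpike criterion]\label{thm:main}
Assume \textup{(A1)--(A3)}. The following are equivalent.
\begin{enumerate}
\item[(a)] Condition \textup{(S)} holds.
\item[(b)] There are a map $v_\infty$ and $c>0$ such that, for each admissible $G$ and some $C=C(G)$,
\[
|v^G(\tau,x)-v_\infty(x)|\le Ce^{|x|^{2/3}}e^{-c\tau},\qquad \tau\ge0,\ x\in\R^n.
\]
\item[(c)] For some $x$, the limit $\lim_{\tau\to\infty}v^G(\tau,x)$ exists in $\R^n$ and is the same for all admissible $G$.
\item[(d)] For some initial point $x$ and some $\mu\in\mathcal P_2(\R^n)$, and for every admissible $G$, we have $W_2(\mathcal L(X^T_s),\mu)\to0$ as $\min\{s,T-s\}\to\infty$.
\end{enumerate}
In this case $v_\infty$ is a strictly monotone, Lipschitz, classical stationary solution of \eqref{PDE}. A Lipschitz classical stationary solution $w$ equals $v_\infty$ if it is monotone, or if \eqref{induced} satisfies $\sup_t\|X_t\|_2<\infty$ for every initial point.
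\end{theorem}

\begin{theorem}[Criterion for the global estimate]\label{thm:global}
Assume \textup{(A1)--(A3)}. If \textup{(S+)} holds, then so does \textup{(S)}, and there is $c>0$ such that, for each admissible $G$,
\[
\|v^G(\tau,\cdot)-v_\infty\|_*\le C(G)\,e^{-c\tau},\qquad\tau\ge0.
\]
If \textup{(S+)} fails, then the terminal costs $G^i=0$ and $\widetilde G^i=|x^i|^2/2$ satisfy
\[
\|v^G(\tau,\cdot)-v^{\widetilde G}(\tau,\cdot)\|_*\ge\frac{C_L}{C_L+\tau},\qquad\tau\ge0.
\]
\end{theorem}

The upper bounds in these two theorems are proved in Subsection \ref{ss:limit}, and the converse statements in Subsection \ref{ss:nec}.

\begin{remark}[Why (A3) is needed]
Let $N=d=1$, $\Sigma=0$ and $L=a^2/2$. Let $F$ be convex, zero on $[-1,1]$ and quadratic at infinity. Then (S+) holds. For $|x|\le1$ the field equals $0$ if $G=0$, and equals $x/(1+\tau)$ if $G=x^2/2$. So (b) fails without noise, although it holds for every $\Sigma\neq0$.
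\end{remark}

\begin{remark}[Why (A2) is needed]
Joint convexity with $D^2_{aa}L\ge I$ is not enough. Let $N=1$, $d=2$, $F=0$ and $L=|a-Rx|^2/2$, where $R$ is the rotation by a right angle. Then $f_0(x)=x$. For $G=p\cdot x$ with $p\ne0$, the field is $e^{\tau R^\top}p$, which has no limit.
\end{remark}

\begin{theorem}[Optimal rate under strong monotonicity]\label{thm:rate}
Assume \textup{(A1)--(A3)}. Suppose also that $D^2_{aa}L^i\le K_a$ for all $i$ and that, for some $m>0$,
\[
(\cA(z)-\cA(z'))\cdot(z-z')\ge m|x-x'|^2\qquad\text{for all }z,z'.
\]
Put $\omega=\sqrt{m/K_a}$. For an admissible $G$, let $R_0=\sup_{0\le t\le T<\infty}(\|X^T_t\|_2+\|Y^T_t\|_2)$, computed for the initial point $0$. Then $R_0<\infty$ and
\begin{equation}\label{sharp}
|v^G(\tau,x)-v_\infty(x)|\le C\big(R_0e^{-\omega\tau}+|x|e^{-2\omega\tau}\big),
\end{equation}
where $C$ depends only on $C_L,K_0,m,K_a$ and $\Lip DG$. For all $m,K_a>0$ there is a game for which neither exponent can be increased.
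\end{theorem}

Theorem \ref{thm:rate} is proved in Subsection \ref{ss:rate}. In the setting of \cite{CZ} one may take $m=C_L$ and $K_a=K_L$. Under the assumption (U) of that paper, \cite[Proposition 5.2]{CZ} gives $R_0\le C\sqrt N$ with $C$ independent of $N$. Hence \eqref{sharp} also sharpens the $N$-uniform form of \cite[Theorem 3.2]{CZ}.

\subsubsection{Long-time behavior of the game}
From now on the weight $\w$ is
\[
\w(x)=e^{|x|^{2/3}}\quad\text{under (S)},\qquad\text{or}\qquad \w(x)=1+|x|\quad\text{under (S+)}.
\]
Let $(X^\infty,\alpha^\infty,Y^\infty)$ be the state, control and adjoint induced by $v_\infty$, with the same initial point $x$ and the same noise as $X^T$. Let $\cJ^i_T(x)$ be the equilibrium cost of player $i$, and set $r^i(x)=L^i(x^i,\hat a^i(x,v_\infty(x)))+F^i(x)$.

\begin{theorem}[States, laws and costs]\label{thm:long}
Assume \textup{(A1)--(A3)} and \textup{(S)}, and let $G$ be admissible. The process $X^\infty$ has a unique invariant probability measure $\mu_\infty$, and $\mu_\infty\in\mathcal P_2(\R^n)$. There are $C,c>0$ and $\kappa^i_G\in\R$ such that, for all $x$ and $0\le s\le T$,
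\begin{gather}
\Big\|\sup_{t\le s}|X^T_t-X^\infty_t|\Big\|_2+\|Y^T_s-Y^\infty_s\|_2+\|\alpha^T_s-\alpha^\infty_s\|_2\le C\w(x)e^{-c(T-s)},\label{paths}\\
W_2(\mathcal L(X^T_s),\mu_\infty)\le C\w(x)\big(e^{-cs}+e^{-c(T-s)}\big),\label{laws}\\
|\cJ^i_T(x)-T\lambda^i-u^i(x)-\kappa^i_G|\le C\w(x)^2e^{-cT}.\label{values}
\end{gather}
Here $\lambda^i=\int r^i\,d\mu_\infty$ and $u^i(x)=\int_0^\infty(\E[r^i(X^\infty_t)]-\lambda^i)\,dt$ do not depend on $G$.
\end{theorem}

Theorem \ref{thm:long} is proved in Section \ref{sec:long}.

\section{The finite-horizon system: well-posedness and estimates}\label{sec:finite}

We first show that (A2) controls the adjoint variable as well as the control.

\begin{lemma}[Dissipation]\label{lem:diss}
Let $c_0=\frac12\min\{C_L,1/K_0\}$. Let $Q$ be an average of Jacobians of $\cA$, or the transpose of such an average. Then $Qz\cdot z\ge c_0(|z_a|^2+|(Qz)_a|^2)$ for all $z$. In particular,
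\begin{equation}\label{diss}
\Delta\cA\cdot\Delta z\ge c_0\big(|\Delta a|^2+|\Delta\ell|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $S=(Q+Q^\top)/2$. By (A2), $Sz\cdot z\ge C_L|z_a|^2$ and $0\le S\le K_0$. The Hessians of the $L^i$ are symmetric, so $Q-Q^\top$ vanishes outside its $xx$ block. Hence $(Qz)_a=(Sz)_a$, and $|Sz|^2\le K_0\,Sz\cdot z$ gives the claim. For \eqref{diss}, average $D\cA$ over a segment.
\end{proof}

Consider two solutions of \eqref{P} with the same noise and arbitrary initial and terminal data, and put $z=(X,\alpha)$. Since $\Delta X$ is absolutely continuous, the product rule shows that
\begin{equation}\label{pair}
\Delta X_t\cdot\Delta Y_t+\int_s^t\Delta\cA_r\cdot\Delta z_r\,dr\quad\text{is a martingale.}
\end{equation}
It is a true martingale because $\sup_t|\Delta X_t|$ and $\Delta M$ are square integrable. Moreover, if $s=0$ and $T\ge1$, averaging the identity $\Delta Y_0=\E[-\Delta\ell_t+\int_0^t\Delta f_r\,dr]$ over $t\in[0,1]$ gives
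\begin{equation}\label{Y0}
|\Delta Y_0|\le C(K_0)\Big(|\Delta X_0|+\Big(\E\int_0^1|\Delta\alpha_t|^2dt\Big)^{1/2}\Big).
\end{equation}

The next proposition adapts \cite[Section 4 and Proposition 5.1]{CZ}. We give the proof because our hypotheses are weaker.

\begin{proposition}\label{prop:wp}
Let $B\in\cB_k$.
\begin{enumerate}
\item[(i)] For every $\zeta\in L^2(\mathcal F_s)$, system \eqref{P} has a unique solution. If $B=DG$, its control is the unique Nash equilibrium. For other data $\zeta'$ and $B'\in\cB_k$,
\begin{equation}\label{stab}
\Big(\E\int_s^T|\Delta\alpha|^2dt\Big)^{1/2}+\sup_t\big(\|\Delta X_t\|_2+\|\Delta Y_t\|_2\big)\le C_T\big(\|\Delta\zeta\|_2+\|(B'-B)(X_T)\|_2\big).
\end{equation}
\item[(ii)] The map $v^B(\tau,\cdot)$ is monotone and $K$-Lipschitz, where $K$ depends only on $C_L$, $K_0$ and $\Lip B$. For $\tau\ge1$, the Lipschitz bound can be taken independent of $B$.
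\item[(iii)] We have $Y_t=v^B(T-t,X_t)$. The field $v^B$ is continuous, and for $\tau>0$ it is a $C^{1,2}$ solution of \eqref{PDE}. For $0\le h\le1$,
\begin{equation}\label{holder}
|v^B(\tau+h,x)-v^B(\tau,x)|\le C\jb x\sqrt h,
\end{equation}
where $C$ also depends on a bound for $|v^B(\cdot,0)|$ on $[\tau,\tau+h]$. Finally, for all $h\ge0$,
\begin{equation}\label{semigroup}
v^B(\tau+h,\cdot)=v^{\widetilde B}(\tau,\cdot),\qquad\text{where }\widetilde B=v^B(h,\cdot).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(i) On the Hilbert space of controls, define
\[
\cT(\alpha)_t=\ell(X_t,\alpha_t)+\E\Big[B(X_T)+\int_t^Tf(X_r,\alpha_r)\,dr\,\Big|\,\mathcal F_t\Big],
\]
where $X$ is the state driven by $\alpha$. The solutions of \eqref{P} correspond to the zeros of $\cT$. This map is Lipschitz, and Fubini's theorem gives
\[
\langle\Delta\cT,\Delta\alpha\rangle=\E\int_s^T\Delta\cA\cdot\Delta z\,dt+\E\big[\Delta(B(X_T))\cdot\Delta X_T\big]\ge C_L\|\Delta\alpha\|^2.
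\]
Thus $\mathrm{id}-\eps\cT$ is a contraction for small $\eps>0$, and $\cT$ has a unique zero $\alpha$. Every control $\alpha'$ satisfies
\begin{equation}\label{resid}
\|\alpha-\alpha'\|\le C_L^{-1}\|\cT(\alpha')\|.
\end{equation}
To get \eqref{stab}, apply \eqref{resid} to the operator with data $(\zeta',B')$ and to the control that solves the problem with data $(\zeta,B)$. If $B=DG$, the $i$th block of $\cT$ is the gradient of $J^i_T$ in $\alpha^i$. This block is monotone in $\alpha^i$, so $J^i_T$ is convex in $\alpha^i$. The equilibria are therefore the zeros of $\cT$.

(ii) Compare the solutions on $[0,\tau]$ started from two points. By \eqref{pair} and the monotonicity of $B$,
\begin{equation}\label{energy}
C_L\,\E\int_0^\tau|\Delta\alpha|^2dt\le\Delta x\cdot\Delta v.
\end{equation}
This proves monotonicity. If $\tau\ge1$, then \eqref{Y0} and \eqref{energy} give $|\Delta v|\le C(|\Delta x|+\sqrt{|\Delta x||\Delta v|})$. If $\tau\le1$, the same bound follows from $\Delta v=\E[\Delta(B(X_\tau))+\int_0^\tau\Delta f\,dt]$, with $C$ depending also on $\Lip B$. Young's inequality gives the Lipschitz bound.

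(iii) The identity $Y_s=v^B(T-s,\zeta)$ holds for deterministic $\zeta$ by time homogeneity and uniqueness. It extends to simple $\zeta$ by patching, and to all $\zeta$ by \eqref{stab} and (ii). Restricting a solution to $[t,T]$ gives $Y_t=v^B(T-t,X_t)$.

By \eqref{resid} with $\alpha'=0$, the function $v^B(\cdot,0)$ is locally bounded. For the solution with horizon $\tau+h$ started from $x$, we thus have $|\alpha_t|\le C\jb{X_t}$ on $[0,h]$, and so $\|X_h-x\|_2\le C\jb x\sqrt h$. Now \eqref{holder} follows from
\[
v^B(\tau+h,x)=\E\Big[v^B(\tau,X_h)+\int_0^hf(X_t,\alpha_t)\,dt\Big].
\]

Consequently $b=\hat a(x,v^B)$ and $f(x,b)$ are locally H\"older continuous. Freeze these coefficients in \eqref{PDE}. On a bounded cylinder over a ball, the resulting linear equations have a classical solution that equals $v^B$ on the parabolic boundary \cite[Chapter 3]{Fri}. It\^o's formula for this solution, and optional stopping for $Y_t+\int_0^tf\,dr$ at the exit time, identify it with $v^B$. This proves the regularity. Restricting a solution with horizon $\tau+h$ to $[0,\tau]$ proves \eqref{semigroup}.
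\end{proof}

We now introduce the transposed linearized system. Let $(X,\alpha,Y)$ solve \eqref{P} on $[0,T]$ from $x$, with $B\in\cB_k$, and put $Q_t=D\cA(X_t,\alpha_t)$. For a unit vector $\nu$, consider
\begin{equation}\label{adj}
(\phi_t,-\eta_t)=Q_t^\top(\xi_t,\dot\xi_t),\qquad d\eta_t=-\phi_t\,dt+d\widetilde M_t,\qquad \xi_0=\nu,\quad \eta_T=DB(X_T)^\top\xi_T.
\end{equation}
This is \eqref{P} with no noise in the forward equation, and with the random linear maps $Q_t^\top$ and $DB(X_T)^\top$ in place of $\cA$ and $B$. These maps have the same Lipschitz and monotonicity bounds. The proof of Proposition \ref{prop:wp}(i) therefore gives a unique solution. By the computation behind \eqref{pair} and by Lemma \ref{lem:diss},
\begin{equation}\label{adjpair}
\xi_t\cdot\eta_t+c_0\int_0^t\big(|\dot\xi_r|^2+|\eta_r|^2\big)dr\quad\text{is a supermartingale.}
\end{equation}

\begin{lemma}[Duality]\label{lem:dual}
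We have $\eta_t=Dv^B(T-t,X_t)^\top\xi_t$, and in particular $\xi_t\cdot\eta_t\ge0$. Suppose moreover that $B=B_\theta:=(1-\theta)B_0+\theta B_1$, with $B_0,B_1\in\cB_k$ and $0<\theta<1$. Then $v^{B_\theta}(T,x)$ is differentiable in $\theta$ and
\begin{equation}\label{dual}
\nu\cdot\partial_\theta v^{B_\theta}(T,x)=\E\big[(B_1-B_0)(X_T)\cdot\xi_T\big].
\end{equation}
\end{lemma}

\begin{proof}
Let $g=0$ or $g=B_1-B_0$. Let $s<T$, and let $\zeta$ be bounded and $\mathcal F_s$-measurable. For small $h$, let $(X',\alpha',Y')$ solve \eqref{P} on $[s,T]$ from $X_s+h\zeta$, with terminal field $B+hg$. Here $\Delta$ means primed minus unprimed. Write $(\Delta f,-\Delta Y)=\bar Q\Delta z$ and $B(X_T')-B(X_T)=\bar B\Delta X_T$, where $\bar Q$ and $\bar B$ are averages of Jacobians over segments.

The drift of $\Delta Y\cdot\xi-\Delta X\cdot\eta$ is
\[
-\Delta f\cdot\xi+\Delta Y\cdot\dot\xi-\Delta\alpha\cdot\eta+\Delta X\cdot\phi=(Q-\bar Q)\Delta z\cdot(\xi,\dot\xi).
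\]
Therefore
\begin{multline*}
\E[\Delta Y_s\cdot\xi_s]-h\,\E[\zeta\cdot\eta_s]=h\,\E[g(X'_T)\cdot\xi_T]\\
+\E\big[\Delta X_T\cdot(\bar B-DB(X_T))^\top\xi_T\big]+\E\int_s^T\Delta z\cdot(\bar Q-Q)^\top(\xi,\dot\xi)\,dt.
\end{multline*}
By \eqref{stab}, $\Delta z$ and $\Delta X_T$ are $O(h)$ in $L^2$. The matrices $\bar Q-Q$ and $\bar B-DB(X_T)$ are bounded and tend to zero in measure. By Cauchy--Schwarz and dominated convergence, the last two terms are $o(h)$.

Divide by $h$ and let $h\to0$. With $g=0$ we obtain $\E[Dv^B(T-s,X_s)\zeta\cdot\xi_s]=\E[\zeta\cdot\eta_s]$ for every $\zeta$, which is the first claim. With $s=0$, $\zeta=0$ and $g=B_1-B_0$ we obtain \eqref{dual}.
\end{proof}

\section{Turnpike estimates and the limiting Pontryagin system}\label{sec:turnpike}

The static conditions enter through the following lemma, which is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:static}
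If \textup{(S)} holds, there are $\delta>0$ and points $x_j\in\R^n$ with $f_0(x_j)=\delta e_j$ for all $j\in I$. If \textup{(S)} fails, then \textup{(S+)} fails, and there is a unit vector $\nu$ with $\nu\cdot f(x,a)\ge0$ for all $(x,a)$.
\end{lemma}

In this section and the next we assume (S).

\subsection{A Lyapunov function}
For $B\in\cB_k$, write $v=v^B$, $b=\hat a(x,v)$ and
\[
\cG\varphi=-\partial_\tau\varphi+\tr(\Gamma D^2\varphi)+b\cdot D\varphi.
\]
Then $\cG v=-f(x,b)$ and $v=-\ell(x,b)$. Since $Dv$ is bounded, every vector field $\varphi(x)$ with bounded first and second derivatives satisfies
\begin{equation}\label{prod}
\cG(\varphi\cdot v)=(D\varphi\,b)\cdot v-\varphi\cdot f(x,b)+O(1+|v|).
\end{equation}

\begin{proposition}\label{prop:lyap}
Fix $k$. Uniformly in $B\in\cB_k$ and $\tau\ge0$, we have $|v^B(\tau,x)|\le C\jb x$. There are constants $\gamma,C_0>0$ and continuous functions $V^B(\tau,x)\ge1$, of class $C^{1,2}$ for $\tau>0$, such that
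\begin{equation}\label{lyap}
\cG V^B\le-2\gamma V^B+C_0,\qquad c\jb x^4\le V^B\le C\w(x)^4.
\end{equation}
The value $V^B(\tau,x)$ depends only on $x$ and $v^B(\tau,x)$. For the weight $e^{|x|^{2/3}}$ we also have, for $B,B'\in\cB_k$,
\begin{equation}\label{logV}
V^B\ge c\jb x^8,\qquad |\log V^B-\log V^{B'}|\le C|v^B-v^{B'}|.
\end{equation}
\end{proposition}

\begin{proof}
\textit{Step 1: A scalar differential inequality.}
Apply \eqref{diss} to $(x,a)$ and $(x_j,0)$, and use Young's inequality. This gives
\[
f(x,a)\cdot(x-x_j)+\ell(x,a)\cdot a\ge\delta\,e_j\cdot x+\frac{c_0}2\big(|a|^2+|\ell(x,a)|^2\big)-C.
\]
For $\Lambda\ge1$ define
\[
\pi_j(x)=\frac1{2n}\Big(1+\frac{e_j\cdot x}{\sqrt{\Lambda^2+|x|^2}}\Big),\qquad \chi(x)=\sum_{j\in I}\pi_j(x)\,x_j.
\]
The $\pi_j$ are nonnegative and sum to one, so $|\chi|\le\rho:=\max_j|x_j|$. Also $D^2\chi$ is bounded, $|D\chi|\le C/\Lambda$, and
\[
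\sum_{j\in I}\pi_j(x)\,e_j\cdot x=\frac{|x|^2}{n\sqrt{\Lambda^2+|x|^2}}\ge\frac{|x|-\Lambda}n.
\]
Fix $\Lambda$ so that $|D\chi|\le c_0/4$. Average the first inequality with the weights $\pi_j(x)$, at $a=b$. Then \eqref{prod} with $\varphi=x-\chi$ gives
\[
\cG\big((x-\chi)\cdot v\big)\le-\frac\delta n|x|-\frac{c_0}4\big(|b|^2+|v|^2\big)+C.
\]
Furthermore $\cG\jb x^{3/2}\le\jb x+|b|^2+C$. For a small fixed $\eps>0$, the function
\[
U=(x-\chi(x))\cdot v+\eps\jb x^{3/2}
\]
therefore satisfies
\begin{equation}\label{U}
\cG U\le-c\,\Phi+C,\qquad |U|\le C\Phi^{3/2},\qquad\text{where }\Phi=\jb x+|v|^2.
\end{equation}

\textit{Step 2: The uniform bound on $v$.}
By monotonicity, $(x-\chi)\cdot v(\tau,x)\ge(x-\chi)\cdot v(\tau,\chi)$. Hence
\begin{equation}\label{Ulow}
U(\tau,x)\ge\eps\jb x^{3/2}-(|x|+\rho)\big(|v(\tau,0)|+K\rho\big).
\end{equation}
So $U$ attains its minimum on each strip $[0,T]\times\R^n$. If it does so at $\tau=0$, the minimum is at least $-C$ by \eqref{Ulow}. Otherwise $\cG U\ge0$ at the minimum point. There \eqref{U} gives $\Phi\le C$, and then $U\ge-C$. Thus $U\ge-C$ everywhere, with $C$ independent of $T$.

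If $v(\tau,0)\ne0$, take $x=-(\rho+1)v(\tau,0)/|v(\tau,0)|$. Then
\[
-C\le U(\tau,x)\le(x-\chi(x))\cdot v(\tau,0)+C\le-|v(\tau,0)|+C.
\]
Together with the Lipschitz bound, this proves $|v|\le C\jb x$.

\textit{Step 3: The weight $e^{|x|^{2/3}}$.}
By Step 2, \eqref{U} and \eqref{Ulow}, we may add a fixed constant to $U$ so that
\[
c\jb x^{3/2}\le U\le C\jb x^2,\qquad |DU|\le C\jb x\le CU^{2/3},\qquad \cG U\le-cU^{2/3}+C.
\]
Set $V^B=\exp(\beta U^{1/3})$. By the concavity of $s\mapsto s^{1/3}$,
\[
\frac{\cG V^B}{V^B}\le\frac\beta3U^{-2/3}\cG U+\frac{\beta^2}9U^{-4/3}\,\Gamma DU\cdot DU\le-c\beta+C\beta^2+\frac{C\beta}{\jb x}.
\]
For small $\beta>0$, the right side is at most a negative constant outside a fixed ball. Since
\[
\exp(c\beta\jb x^{1/2})\le V^B\le\exp(C\beta\jb x^{2/3}),
\]
we obtain \eqref{lyap} and the first part of \eqref{logV} for small $\beta$. The second part of \eqref{logV} follows from the mean value theorem and the bound $U^{-2/3}|x-\chi(x)|\le C$.

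\textit{Step 4: The weight $1+|x|$.}
Assume (S+). Let $\tilde f$ be a mollification of $f_0$, so that $\tilde f-f_0$, $D\tilde f$ and $D^2\tilde f$ are bounded. By \eqref{prod}, and by \eqref{diss} applied to $(x,b)$ and $(0,0)$,
\[
\cG(x\cdot v)\le-\frac{c_0}4\big(|b|^2+|v|^2\big)+C\jb x.
\]
By \eqref{prod}, the bound $|f(x,b)-f_0(x)|\le K_0|b|$, and (S+),
\[
\cG(\tilde f\cdot v)\le-\tfrac12|f_0|^2+C\big(1+|b|^2+|v|^2\big)\le-c|x|^2+C\big(1+|b|^2+|v|^2\big).
\]
For $\eps\le1$ we also have $\eps^{2/3}\cG|x|^2\le\frac{c_0}8|b|^2+C\eps^{4/3}|x|^2+C$. Define
\[
\widehat U=x\cdot v+\eps\,\tilde f\cdot v+\eps^{2/3}|x|^2+C_*.
\]
Note that $x\cdot v\ge-C|x|$ and $|\tilde f\cdot v|\le C\jb x^2$. For small $\eps$ we have $\eps^{4/3}\ll\eps\ll\eps^{2/3}$. Fixing such an $\eps$ and then a large $C_*$, we get
\[
\max\{1,c\jb x^2\}\le\widehat U\le C\jb x^2,\qquad |D\widehat U|^2\le C\widehat U,\qquad \cG\widehat U\le-c\,\widehat U+C.
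\]
The function $V^B=\widehat U^2$ then satisfies \eqref{lyap}.
\end{proof}

We record two consequences. First, let $X$ be the state of \eqref{P} on $[0,T]$ started from $x$, and let $\cV_t=V^B(T-t,X_t)$. By It\^o's formula and Fatou's lemma, $\cV_t+\int_0^t(2\gamma\cV_r-C_0)\,dr$ is a supermartingale, and
\begin{equation}\label{mom}
\E[\cV_t]\le e^{-2\gamma t}\cV_0+C,\qquad \|\jb{X_t}\|_4\le C\big(1+e^{-\gamma t/2}\cV_0^{1/4}\big).
\end{equation}
Second, the constant in \eqref{holder} is now uniform. By the interior Schauder estimates \cite[Chapter 3]{Fri}, the family
\begin{equation}\label{family}
\big\{(t,y)\mapsto v^B(\tau-t,y)\ :\ B\in\cB_k,\ \tau\ge1\big\}
\end{equation}
is relatively compact in $C_{\rm loc}([0,1]\times\R^n)$ and in $C^{1,2}_{\rm loc}((0,1)\times\R^n)$.

\subsection{Strict monotonicity of the Pontryagin fields}

\begin{proposition}\label{prop:strict}
For all $k,R>0$ there is $\eps>0$ such that $Dv^B(\tau,x)\nu\cdot\nu\ge\eps$ whenever $B\in\cB_k$, $\tau\ge1$, $|x|\le R$ and $|\nu|=1$.
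\end{proposition}

\begin{proof}
Suppose not. Then there are $B_l\in\cB_k$, $\tau_l\ge1$, points $y_l\to y_\infty$ and unit vectors $\nu_l\to\nu$ with
\[
Dv^{B_l}(\tau_l,y_l)\nu_l\cdot\nu_l\to0.
\]
By the compactness of \eqref{family}, we may assume that $u_l(t,y)=v^{B_l}(\tau_l-t,y)$ converges to a limit $u$. This limit is monotone and Lipschitz in $y$. On $(0,1)\times\R^n$ it solves
\begin{equation}\label{limPDE}
\partial_tu+\tr(\Gamma D^2u)+Du\,b+f(y,b)=0,\qquad b=\hat a(y,u).
\end{equation}
Let $X^l$ be the state with data $(B_l,\tau_l,y_l)$. By Gronwall's lemma, $X^l$ converges almost surely, uniformly on $[0,1]$, to the diffusion $X$ with drift $b$ started from $y_\infty$.

\textit{Step 1: The degeneracy spreads.}
Let $(\xi^l,\eta^l)$ solve \eqref{adj} along $X^l$, with $\xi^l_0=\nu_l$. By Lemma \ref{lem:dual} and \eqref{adjpair},
\[
c_0\,\E\int_0^1\big(|\dot\xi^l_t|^2+|Du_l(t,X^l_t)^\top\xi^l_t|^2\big)dt\le\xi^l_0\cdot\eta^l_0\to0.
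\]
In particular $\sup_{t\le1}\|\xi^l_t-\nu\|_2\to0$. The matrices $Du_l$ are uniformly bounded, so dominated convergence gives
\[
\E\int_0^1|Du(t,X_t)^\top\nu|^2dt=0.
\]
By (A3) and Girsanov's theorem, the law of $X_t$ has full support for $t>0$. Hence $Du^\top\nu=0$ on $(0,1)\times\R^n$. The matrix $Du+Du^\top$ is positive semidefinite and its quadratic form vanishes at $\nu$, so it annihilates $\nu$. Thus $Du\,\nu=0$ as well, and
\[
u(t,y+s\nu)=u(t,y)\qquad\text{for all }s\in\R.
\]

\textit{Step 2: Contradiction with \textup{(S)}.}
Fix $t=1/2$, and put
\[
a_s=b(t,s\nu),\qquad P=Du(t,0),\qquad p=-\partial_tu(t,0)-\tr(\Gamma D^2u)(t,0).
\]
By translation invariance and \eqref{limPDE},
\[
f(s\nu,a_s)=p-Pa_s,\qquad \ell(s\nu,a_s)=-u(t,0).
\]
Apply (A2) to $(s\nu,a_s)$ and $(x_j,0)$:
\[
(p-Pa_s-\delta e_j)\cdot(s\nu-x_j)-\big(u(t,0)+\ell(x_j,0)\big)\cdot a_s\ge C_L|a_s|^2.
\]
Since $P^\top\nu=0$, it follows that
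\[
s\,(p-\delta e_j)\cdot\nu\ge C_L|a_s|^2-C(1+|a_s|)\ge-C'\qquad\text{for all }s\in\R.
\]
Therefore $p\cdot\nu=\delta\,e_j\cdot\nu$ for every $j\in I$. Comparing $j$ with $-j$ gives $\nu=0$, a contradiction.
\end{proof}

\subsection{Contraction during visits to a bounded set}

\begin{lemma}\label{lem:occ}
Let $T\ge1$. Let $\xi,\eta,\cV$ be continuous adapted processes on $[0,T]$, with $\xi$ absolutely continuous, $q:=\xi\cdot\eta\ge0$ and $\cV\ge1$. Suppose that \eqref{adjpair} holds and that $\cV_t+\int_0^t(2\gamma\cV_r-C_1)\,dr$ is a supermartingale. Suppose also that
\[
q_t\ge\eps|\xi_t|^2\qquad\text{whenever }t\le T-1\text{ and }\cV_t\le C_1/\gamma.
\]
Then there is an event $\Omega_0$ such that
\[
\E\big[|\xi_T|^2\ind_{\Omega_0}\big]\le Cq_0e^{-cT},\qquad \PP(\Omega_0^c)\le C\cV_0e^{-cT},
\]
where $C,c>0$ depend only on the positive constants $c_0,\gamma,C_1,\eps$.
\end{lemma}

\begin{proof}
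Let $O_t=\int_0^t\ind_{\{\cV_r\le C_1/\gamma\}}dr$. When $t\le T-1$ and $\cV_t\le C_1/\gamma$, we have $q_t\le(q_t/\eps)^{1/2}|\eta_t|$, that is, $|\eta_t|^2\ge\eps q_t$. Also
\[
-2\gamma\cV+C_1\le\big(-\gamma+C_1\ind_{\{\cV\le C_1/\gamma\}}\big)\cV.
\]
Hence $q_te^{c_0\eps O_t}$ and $\cV_te^{\gamma t-C_1O_t}$ are nonnegative local supermartingales on $[0,T-1]$, and so they are supermartingales.

Put $\beta=\gamma/(2C_1)$. Let $\sigma$ be the first time at which $O_t=\beta T$, and let $\Omega_0=\{\sigma\le T-1\}$. On $\Omega_0^c$ we have $O_{T-1}<\beta T$. The second supermartingale therefore gives
\[
\PP(\Omega_0^c)\,e^{\gamma(T-1)-\gamma T/2}\le\cV_0.
\]
The first one gives $\E[q_\sigma\ind_{\Omega_0}]\le e^{-c_0\eps\beta T}q_0$. On $\Omega_0$ we have $\cV_\sigma\le C_1/\gamma$, since otherwise $O$ would be constant near $\sigma$. Optional stopping in \eqref{adjpair} now yields
\[
\E\big[|\xi_T|^2\ind_{\Omega_0}\big]\le2\,\E\big[|\xi_\sigma|^2\ind_{\Omega_0}\big]+2T\,\E\Big[\ind_{\Omega_0}\int_\sigma^T|\dot\xi|^2dt\Big]\le\Big(\frac2\eps+\frac{2T}{c_0}\Big)\E[q_\sigma\ind_{\Omega_0}].
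\]
The factor $T$ is absorbed by decreasing the exponent.
\end{proof}

\begin{proposition}[Comparison of terminal fields]\label{prop:compare}
For all $B_0,B_1\in\cB_k$, $\tau\ge0$ and $x\in\R^n$,
\[
|v^{B_0}(\tau,x)-v^{B_1}(\tau,x)|\le C\,V^{B_0}(\tau,x)^{1/4}e^{-c\tau}.
\]
\end{proposition}

\begin{proof}
For $\tau\le1$ this follows from Proposition \ref{prop:lyap}, so let $\tau\ge1$. Put $B_\theta=(1-\theta)B_0+\theta B_1$, $v_\theta=v^{B_\theta}(\tau,x)$ and $V_\theta=V^{B_\theta}(\tau,x)$. By \eqref{stab}, the map $\theta\mapsto v_\theta$ is Lipschitz on $[0,1]$.

Fix $\theta\in(0,1)$ and a unit vector $\nu$. Let $X$ be the state with terminal field $B_\theta$ and horizon $\tau$, and let $(\xi,\eta)$ solve \eqref{adj}. Then $\xi_0\cdot\eta_0\le K$, and \eqref{adjpair} gives $\|\xi_\tau\|_2\le C\sqrt\tau$. The sublevel sets of $V^{B_\theta}$ are uniformly bounded in $x$. By Lemma \ref{lem:dual} and Proposition \ref{prop:strict}, we may apply Lemma \ref{lem:occ} with $\cV_t=V^{B_\theta}(\tau-t,X_t)$ and $C_1=C_0$. By \eqref{dual}, H\"older's inequality and \eqref{mom},
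\begin{align*}
|\nu\cdot\partial_\theta v_\theta|
&\le C\|\jb{X_\tau}\|_4\Big(\|\xi_\tau\ind_{\Omega_0}\|_2+\PP(\Omega_0^c)^{1/4}\|\xi_\tau\|_2\Big)\\
&\le C\sqrt\tau\,\big(1+e^{-\gamma\tau/2}V_\theta^{1/4}\big)\min\big\{1,V_\theta^{1/4}e^{-c\tau}\big\}.
\end{align*}
Hence, for some $c_1>0$,
\begin{equation}\label{dtheta}
|\partial_\theta v_\theta|\le CV_\theta^{1/4}e^{-c_1\tau}.
\end{equation}
For the weight $1+|x|$ we have $V_\theta\le CV_0$ by \eqref{lyap}, and it remains to integrate in $\theta$.

For the weight $e^{|x|^{2/3}}$, \eqref{logV} and \eqref{dtheta} give $|\partial_\theta(V_\theta^{-1/4})|\le C_2e^{-c_1\tau}$ for almost every $\theta$. If $V_0^{-1/4}\ge2C_2e^{-c_1\tau}$, then $V_\theta^{1/4}\le2V_0^{1/4}$ for all $\theta$, and we integrate \eqref{dtheta} again. In the opposite case $V_0^{-1/8}\le Ce^{-c_1\tau/2}$, so
\[
|v_0-v_1|\le C\jb x\le CV_0^{1/8}\le CV_0^{1/4}e^{-c_1\tau/2}.\qedhere
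\]
\end{proof}

\subsection{Proofs of the turnpike estimates}\label{ss:limit}
We prove (a)$\Rightarrow$(b) and the final assertions of Theorem \ref{thm:main}, together with the first part of Theorem \ref{thm:global}. Recall that (S+) implies (S), by Lemma \ref{lem:static}.

\textit{Step 1: Convergence.}
Let $B$ be monotone, Lipschitz and $C^1$. By Propositions \ref{prop:wp} and \ref{prop:lyap}, there is $k$ such that $v^B(h,\cdot)\in\cB_k$ for all $h\ge0$. Apply Proposition \ref{prop:compare} to $B$ and $v^B(h,\cdot)$, and use \eqref{semigroup}. It follows that $v^B(\tau,\cdot)$ is Cauchy as $\tau\to\infty$, locally uniformly. Letting $h\to\infty$, we find that its limit satisfies
\begin{equation}\label{key}
|v^B(\tau,x)-v_\infty(x)|\le CV^B(\tau,x)^{1/4}e^{-c\tau}\le C\w(x)e^{-c\tau}.
\end{equation}
By Proposition \ref{prop:compare}, the limit does not depend on $B$. It is monotone and Lipschitz. By the compactness of \eqref{family}, it is a classical stationary solution of \eqref{PDE}.

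The exponent in the outer bound of \eqref{key} can be chosen independently of $B$. Indeed, $v^B(h,0)\to v_\infty(0)$, and the Lipschitz bound does not depend on $B$ for $h\ge1$. So there is $k_0$, independent of $B$, such that $v^B(h,\cdot)\in\cB_{k_0}$ for all $h\ge h_0(B)$. It suffices to apply \eqref{key} to $v^B(h_0,\cdot)$ and to enlarge $C$.

\textit{Step 2: Uniqueness and strict monotonicity.}
Let $w$ be a Lipschitz classical stationary solution. By It\^o's formula, the diffusion \eqref{induced} and $Y=w(X)$ solve \eqref{P} with $B=w$, for every horizon. If $w$ is monotone, then $v^w(\tau,\cdot)=w$ for all $\tau$, and Step 1 gives $w=v_\infty$. In particular $v^{v_\infty}(\tau,\cdot)=v_\infty$. Proposition \ref{prop:strict} then shows that $v_\infty$ is strongly monotone on every ball.

Suppose instead that \eqref{induced} has bounded second moments from every initial point. Compare the solutions from $x$ and $y$, and let $q(t)=\E[\Delta X_t\cdot\Delta Y_t]$. This function is bounded. By \eqref{pair} and \eqref{diss},
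\[
q(0)-q(t)\ge c_0\int_0^t\|\Delta Y_r\|_2^2\,dr.
\]
So $\|\Delta Y_t\|_2\to0$ along a sequence $t\to\infty$, and $q(t)\to0$ along the same sequence. Hence $(x-y)\cdot(w(x)-w(y))=q(0)\ge0$. Thus $w$ is monotone, and $w=v_\infty$.\qed

\section{Long-time behavior of the finite-horizon game}\label{sec:long}

This section proves Theorem \ref{thm:long}. We take $B=DG$, and $k$ as in Step 1 of Subsection \ref{ss:limit}.

\subsection{States and controls}
Compare $X^T$ with $X^\infty$. By the first inequality in \eqref{key} and by \eqref{mom},
\[
\|v^B(T-s,X^T_s)-v_\infty(X^T_s)\|_2\le\eps(s):=C\w(x)e^{-c(T-s)}.
\]
Let $\varrho(s)=\|\sup_{t\le s}|\Delta X_t|\|_2$. Since $\Delta X_0=0$ and $v_\infty$ is monotone, \eqref{pair} gives
\[
C_L\,\E\int_0^s|\Delta\alpha|^2dt\le-\E[\Delta X_s\cdot\Delta Y_s]\le\varrho(s)\eps(s).
\]
Split $[0,s]$ into intervals of length at most one, starting from the right. As $\varrho$ is nondecreasing,
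\[
\varrho(s)\le\int_0^s\|\Delta\alpha_t\|_2\,dt\le\sum_{0\le j<s}\Big(\E\int_0^{s-j}|\Delta\alpha|^2dt\Big)^{1/2}\le C\sqrt{\varrho(s)\eps(s)}\sum_{j\ge0}e^{-cj/2}.
\]
Thus $\varrho(s)\le C\eps(s)$. Finally $\|\Delta Y_s\|_2\le K\varrho(s)+\eps(s)$, and $\hat a$ is Lipschitz. This proves \eqref{paths}.

\subsection{Equilibrium distributions}
Let $(P_t)$ be the semigroup of $X^\infty$. The function $V_\infty:=V^{v_\infty}$ does not depend on $\tau$. Let $X$ and $X'$ be the copies of $X^\infty$ started from $x$ and $y$, with the same noise. For a horizon $t\ge1$, apply Lemma \ref{lem:occ} with
\[
\xi=X-X',\qquad \eta=v_\infty(X)-v_\infty(X'),\qquad \cV=V_\infty(X)+V_\infty(X'),\qquad C_1=2C_0.
\]
Its hypotheses follow from \eqref{pair}, \eqref{diss}, \eqref{lyap} and the strong monotonicity of $v_\infty$ on balls. We have $q_0\le C\cV_0^{1/2}$. On $\Omega_0^c$ we use $\|\xi_t\ind_{\Omega_0^c}\|_2\le\|\xi_t\|_4\,\PP(\Omega_0^c)^{1/4}$ and \eqref{mom}. As in the proof of \eqref{dtheta}, this gives
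\[
\|X_t-X'_t\|_2\le C\big(V_\infty(x)+V_\infty(y)\big)^{1/4}e^{-ct}.
\]
For $t\le1$, the same bound follows directly from \eqref{mom}.

Square this inequality and integrate in $y$ against $\delta_0P_h$. By \eqref{mom} and Jensen's inequality,
\[
W_2(\delta_xP_t,\delta_0P_{t+h})\le C\w(x)e^{-ct}\qquad\text{for all }h\ge0.
\]
Taking $x=0$ shows that $\delta_0P_t$ converges in $W_2$ to some $\mu_\infty$. Letting $h\to\infty$ then gives
\begin{equation}\label{erg}
W_2(\delta_xP_t,\mu_\infty)\le C\w(x)e^{-ct}.
\end{equation}
The semigroup is Feller, so $\mu_\infty$ is invariant. By \eqref{erg} and dominated convergence, it is the only invariant probability measure. Combining \eqref{erg} with \eqref{paths} proves \eqref{laws}.

\subsection{Equilibrium costs}
We split the horizon, as in \cite[Section 7]{CZ}. Fix a player and drop the index $i$. Call a function $\varphi$ \emph{$A$-regular} if $|\varphi(y)-\varphi(y')|\le A(\jb y+\jb{y'})|y-y'|$. Such a function satisfies
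\begin{equation}\label{reg}
|\E\varphi(\zeta)-\E\varphi(\zeta')|\le A\big(2+\|\zeta\|_2+\|\zeta'\|_2\big)W_2(\mathcal L(\zeta),\mathcal L(\zeta')).
\end{equation}
The functions $L,F,G,r$ are $C$-regular. By \eqref{erg} and \eqref{mom}, $|P_tr(x)-\lambda|\le C\w(x)^2e^{-ct}$. In particular $u$ is well defined.

Next, $\cJ_h$ is $C(1+h)^2$-regular. Indeed, by \eqref{energy} and the Lipschitz bounds on $v^B$ and $\hat a$, the equilibria with horizon $h$ started from $y$ and $y'$ satisfy
\[
\|\Delta X_t\|_2+\|\Delta\alpha_t\|_2\le C\sqrt{1+h}\,|y-y'|.
\]
Taking $y'=0$ and using \eqref{mom} gives $\|X_t\|_2+\|\alpha_t\|_2\le C\sqrt{1+h}\,\jb y$. Applying \eqref{reg} to the running and terminal costs proves the claim.

Let $0\le h\le T/2$. By the Markov property,
\[
\cJ_T(x)=\E\int_0^{T-h}\big(L(X^{T,i}_t,\alpha^{T,i}_t)+F(X^T_t)\big)dt+\E\big[\cJ_h(X^T_{T-h})\big].
\]
By \eqref{paths} and \eqref{reg}, the first term equals $(T-h)\lambda+u(x)+O(\w(x)^2e^{-ch})$. By \eqref{laws} and \eqref{reg}, the second equals $\int\cJ_h\,d\mu_\infty+O(\w(x)^2(1+h)^2e^{-ch})$. With $\kappa(h)=\int\cJ_h\,d\mu_\infty-h\lambda$, we obtain
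\[
|\cJ_T(x)-T\lambda-u(x)-\kappa(h)|\le C\w(x)^2e^{-ch/2}.
\]
For $h\le h'$, use this bound for both $h$ and $h'$, with $x=0$ and $T=2h'$. It gives $|\kappa(h)-\kappa(h')|\le Ce^{-ch/2}$. So $\kappa(h)$ has a limit $\kappa_G$, and $|\kappa(h)-\kappa_G|\le Ce^{-ch/2}$. Choosing $h=T/2$ proves \eqref{values}, with a smaller $c$.\qed

\section{Necessity of the conditions and the optimal rate}\label{sec:sharp}

\subsection{Necessity}\label{ss:nec}

\subsubsection*{End of the proof of Theorem \ref{thm:main}}
We have shown that (a) implies (b). Clearly (b) implies (c), and (a) implies (d) by \eqref{laws}. It remains to show that (c) and (d) fail when (S) fails.

Let $\nu$ be given by Lemma \ref{lem:static}. For $A>0$ take $G^i(x)=A\,\nu^i\cdot x^i$, so that $DG\equiv A\nu$. Then
\begin{equation}\label{memory}
\nu\cdot v^G(\tau,x)=A+\E\int_0^\tau\nu\cdot f(X_t,\alpha_t)\,dt\ge A\qquad\text{for all }\tau,x.
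\end{equation}
Since $A$ is arbitrary, (c) fails.

For (d), note that $K$ does not depend on $A$, and neither do the constants below. Consider the equilibrium on $[0,T]$ and a window $[s,s+h]\subset[0,T]$ with $h\le1$. Put $R=\sup_{s\le t\le s+h}\|X_t\|_2$ and $y_t=\E Y_t$. Then $\|Y_t-y_t\|_2\le KR$ on the window, and so $|\dot y_t|\le C(1+R+|y_t|)$. Gronwall's lemma gives $|y_t-y_s|\le Ch(1+R+|y_s|)$. Hence
\[
|\E\alpha_t-\hat a(0,y_s)|\le C(1+R+h|y_s|).
\]
Since $|\int_s^{s+h}\E\alpha_t\,dt|\le2R$ and $y_s=-\ell(0,\hat a(0,y_s))$, we get
\[
|y_s|\le C\big(1+R/h+h|y_s|\big).
\]
Fix $h$ small. By \eqref{memory}, $A\le|y_s|\le C(1+R)$. Take $s=T/2$ and let $T\to\infty$. If (d) held, we would get $A\le C(1+(\int|y|^2d\mu)^{1/2})$ for every $A$, which is impossible.\qed

\subsubsection*{End of the proof of Theorem \ref{thm:global}}
Suppose that $|y_l|\to\infty$ and $f_0(y_l)=o(|y_l|)$. Applying \eqref{diss} to $(y_l,0)$ and $(0,0)$ shows that $\ell(y_l,0)=o(|y_l|)$ as well. Fix $\tau$.

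For $B=0$ and the initial point $y_l$, we have $\|\cT(0)\|=o(|y_l|)$. By \eqref{resid}, both $\alpha$ and $X-y_l$ are $o(|y_l|)$ in $L^2([0,\tau]\times\Omega)$. Therefore
\[
v^0(\tau,y_l)=\E\int_0^\tau f(X_t,\alpha_t)\,dt=o(|y_l|).
\]
For $B=\mathrm{id}$, compare the solutions from $y_l$ and from $0$. We have $y_l=\Delta X_\tau-\int_0^\tau\Delta\alpha\,dt$. So \eqref{pair} and Cauchy--Schwarz give
\[
y_l\cdot\big(v^{\rm id}(\tau,y_l)-v^{\rm id}(\tau,0)\big)\ge\E\Big[|\Delta X_\tau|^2+C_L\int_0^\tau|\Delta\alpha|^2dt\Big]\ge\frac{|y_l|^2}{1+\tau/C_L}.
\]
Dividing by $|y_l|^2$ and letting $l\to\infty$ proves the lower bound.\qed

\subsection{Proof of Theorem \ref{thm:rate}}\label{ss:rate}
The map $f_0$ is strongly monotone, so (S+) holds. Proposition \ref{prop:lyap} and \eqref{mom} give $R_0<\infty$. Letting $T\to\infty$ in \eqref{paths} shows that $\|X^\infty_t\|_2+\|Y^\infty_t\|_2\le R_0$ for the initial point $0$. In the rest of the proof, $C$ depends only on the quantities listed in the theorem.

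\textit{Step 1: The sharp dissipation inequality.}
Let $Q$ be an average of Jacobians of $\cA$, with symmetric part $S$. Let $z=(x,a)$ and $z_\pm=(x,a\pm\omega x)$. Recall that $(Sz)_a=(Qz)_a$. Then
\[
m|x|^2\le Sz_\pm\cdot z_\pm\le Qz\cdot z\pm2\omega\,(Qz)_a\cdot x+\omega^2K_a|x|^2.
\]
Since $\omega^2K_a=m$, we get $Qz\cdot z\ge2\omega|(Qz)_a\cdot x|$. In other words, $\Delta\cA\cdot\Delta z\ge2\omega|\Delta\ell\cdot\Delta x|$. For two solutions of \eqref{P}, let $q(t)=\E[\Delta X_t\cdot\Delta Y_t]$. By \eqref{pair}, for almost every $t$,
\begin{equation}\label{ode}
q'\le-2\omega|q|,\qquad \|\Delta X_t\|_2^2+\|\Delta\alpha_t\|_2^2\le-Cq'.
\end{equation}

\textit{Step 2: The estimate.}
For $\tau\le1$, \eqref{sharp} follows from $|v^G|+|v_\infty|\le2R_0+2K|x|$. Let $\tau\ge1$. First compare the solutions on $[0,\tau]$ from $x$ and from $0$ with the same terminal field, which is either $DG$ or $v_\infty$. Then $q\ge0$, so \eqref{ode} gives $q(t)\le Ke^{-2\omega t}|x|^2$. Hence
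\[
\|\Delta X_\tau\|_2^2\le2\int_{\tau-1}^\tau\big(\|\Delta X_t\|_2^2+\|\Delta\alpha_t\|_2^2\big)dt\le Cq(\tau-1)\le Ce^{-2\omega\tau}|x|^2.
\]
For both terminal fields, the solution from $x$ therefore satisfies
\[
\|X_\tau\|_2+\|Y_\tau\|_2\le R_0+Ce^{-\omega\tau}|x|.
\]

Now compare these two solutions from $x$ with each other. Here $q(0)=0$, so $q\le0$ and $|q|'\ge2\omega|q|$. By \eqref{Y0} and \eqref{ode},
\[
|v^G(\tau,x)-v_\infty(x)|^2\le C|q(1)|\le Ce^{-2\omega\tau}|q(\tau)|\le Ce^{-2\omega\tau}\big(R_0+e^{-\omega\tau}|x|\big)^2.
\]
This is \eqref{sharp}.

\textit{Step 3: Optimality.}
Take $N=d=1$, $L=(K_aa^2+mx^2)/2$, $F=0$ and $G=x$. Substitution in \eqref{PDE} gives
\[
v^G(\tau,x)=K_a\omega\tanh(\omega\tau)\,x+\frac1{\cosh(\omega\tau)},\qquad v_\infty(x)=K_a\omega x.
\]
The constant term of $v^G-v_\infty$ is asymptotic to $2e^{-\omega\tau}$, and the slope is asymptotic to $-2K_a\omega e^{-2\omega\tau}$. For $m\le K_a$, this game satisfies the hypotheses of \cite{CZ} with $C_L=m$ and $K_L=K_a$.\qed

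\appendix
\section{Proof of Lemma \ref{lem:static}}\label{app}

The link between (S) and the interior of the range of $f_0$ is classical for monotone maps; see \cite[Chapter 12]{RW}. We need the separating inequality for all $a$, so we give a direct proof.

Suppose first that the range of $f_0$ contains a neighborhood of $0$. Then $\delta$ and the points $x_j$ exist, and $f_0$ has a zero. By monotonicity, every zero $x$ satisfies $e_j\cdot x\le e_j\cdot x_j$ for all $j\in I$. So (S) holds.

Suppose now that there are points $p_l\to0$ outside the range of $f_0$. It suffices to show that (S+) and (S) fail and that $\nu$ exists. For $\eps>0$, the map $f_0+\eps\,\mathrm{id}$ is Lipschitz and strongly monotone, hence bijective. The solution of $f_0(y)+\eps y=p_l$ tends to infinity as $\eps\to0$, since a limit point would solve $f_0(y)=p_l$. We can therefore choose $\eps_l\to0$ and $y_l$ with
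\[
|y_l|\to\infty,\qquad f_0(y_l)=p_l-\eps_ly_l=o(|y_l|).
\]
So (S+) fails. Passing to a subsequence, assume that $-y_l/|y_l|\to\nu$. By \eqref{diss}, $\ell(y_l,0)=o(|y_l|)$. Also $f_0(y_l)\cdot y_l\le p_l\cdot y_l=o(|y_l|)$. For fixed $(x,a)$, divide the inequality
\[
\big(f(x,a)-f_0(y_l)\big)\cdot(x-y_l)+\big(\ell(x,a)-\ell(y_l,0)\big)\cdot a\ge0
\]
by $|y_l|$ and let $l\to\infty$. This gives $\nu\cdot f(x,a)\ge0$.

Finally, suppose that $f_0(x_*)=0$, and let $y=x_*-t\nu$ with $t>0$. For every $x$,
\[
f_0(x)\cdot(x-y)=f_0(x)\cdot(x-x_*)+t\,\nu\cdot f_0(x)\ge0.
\]
Taking $x=y-sf_0(y)$, dividing by $s$ and letting $s\downarrow0$ gives $f_0(y)=0$. The zero set is thus empty or unbounded, and (S) fails.\qed

\begin{thebibliography}{CCDE}

\bibitem[BQR]{BQR} G.~Barles, A.~Quaas and A.~Rodr\'iguez, \emph{Large-time behavior of unbounded solutions of viscous Hamilton--Jacobi equations in $\R^N$}, arXiv:2004.02445.

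\bibitem[CF]{CF} L.~Caffarelli and A.~Friedman, \emph{Convexity of solutions of semilinear elliptic equations}, Duke Math. J. 52 (1985).

\bibitem[CCDE]{CCDE} A.~Cecchin, G.~Conforti, A.~Durmus and K.~Eichinger, \emph{The exponential turnpike phenomenon for mean field game systems: weakly monotone drifts and small interactions}, arXiv:2409.09193.

\bibitem[CJR]{CJR} M.~Cirant, J.~Jackson and D.~F.~Redaelli, \emph{A non-asymptotic approach to monotone stochastic differential games with many players}, arXiv:2505.01526.

\bibitem[CM]{CM} M.~Cirant and A.~R.~M\'esz\'aros, \emph{Long time behavior and stabilization for displacement monotone mean field games}, arXiv:2412.14903.

\bibitem[CZ]{CZ} A.~Cohen and A.~Zitridis, \emph{Turnpike estimates and limiting behavior for $N$-player differential games under displacement monotonicity}, arXiv:2611.31906.

\bibitem[Con]{Con} G.~Conforti, \emph{Coupling by reflection for controlled diffusion processes: turnpike property and large time behavior of Hamilton--Jacobi--Bellman equations}, arXiv:2206.04009.

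\bibitem[Fri]{Fri} A.~Friedman, \emph{Partial Differential Equations of Parabolic Type}, Prentice-Hall, 1964.

\bibitem[HMS]{HMS} M.~Hairer, J.~C.~Mattingly and M.~Scheutzow, \emph{Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations}, Probab. Theory Related Fields 149 (2011).

\bibitem[HP]{HP} Y.~Hu and S.~Peng, \emph{Solution of forward-backward stochastic differential equations}, Probab. Theory Related Fields 103 (1995).

\bibitem[JT]{JT} J.~Jackson and L.~Tangpi, \emph{Quantitative convergence for displacement monotone mean field games with controlled volatility}, Math. Oper. Res. 49 (2024).

\bibitem[PW]{PW} S.~Peng and Z.~Wu, \emph{Fully coupled forward-backward stochastic differential equations and applications to optimal control}, SIAM J. Control Optim. 37 (1999).

\bibitem[Red]{Red} D.~F.~Redaelli, \emph{Long-time and large-population limits of displacement monotone linear-quadratic Nash systems}, arXiv:2609.31091.

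\bibitem[RW]{RW} R.~T.~Rockafellar and R.~J.-B.~Wets, \emph{Variational Analysis}, Springer, 1998.

\bibitem[TZ]{TZ} L.~Tangpi and K.~Zhang, \emph{The convergence problem for ergodic mean field games}, arXiv:2612.23040.

\bibitem[TrZ]{TrZ} E.~Tr\'elat and E.~Zuazua, \emph{The turnpike property in finite-dimensional nonlinear optimal control}, J. Differential Equations 258 (2015), 81--114.

\bibitem[Vil]{Vil} C.~Villani, \emph{Hypocoercivity}, Mem. Amer. Math. Soc. 202 (2009).

\end{thebibliography}

\end{document}
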